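# Computing Minimum-Perimeter Intersecting Polygons Exactly in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a set of objects in the plane, we look for a polygon of minimum perimeter that meets all of them, where the interior counts as part of the polygon. For possibly overlapping convex polygons of total complexity $n$ with $O(\log n)$-bit coordinates, we compute an exact optimum in $n\log^{O(1)}n$ expected time on a real RAM.

Whether this problem has any exact polynomial-time algorithm was an open question. For segments the best bound was $O(n^9\log n)$. For lines, where the problem is the travelling salesman problem with line neighborhoods, it was roughly $n^4$.

## 1 Introduction

The convex hull of $n$ points in the plane is the shortest enclosure of the points, and it can be computed in $O(n\log n)$ time. Now replace the points by a set $\mathcal O$ of objects, and call a convex set *intersecting* if it meets every object. An intersecting set of minimum perimeter is the smallest possible convex hull of imprecise points, each known only to lie in its object [17]. For lines or rays, its boundary is a shortest tour that visits all the objects.

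Rappaport [20] introduced the problem for segments and solved it in $O(n\log n)$ time for a constant number of orientations. For arbitrary orientations the known exact algorithms are far slower. Jonsson [14] obtained $O(n^5)$ time for lines by a reduction to watchman routes, and work on touring polygons [10, 21] lowered this to roughly $n^4$. Dumitrescu and Jiang [11] gave a PTAS for convex polygons and proved NP-hardness for non-convex ones. An efficient PTAS for non-convex objects was recently found by Kisfaludi-Bak, Naranjo and Odak [15].

The closest earlier work is by Antoniadis, de Berg, Kisfaludi-Bak and Skarlatos [2]. They gave an FPTAS for convex polygons and an exact $O(n^9\log n)$ algorithm for segments and rays. They asked whether the problem for convex polygons is polynomial-time solvable or NP-hard. We address a stronger question.

> **Question 1.** Can a minimum-perimeter intersecting polygon of convex objects be computed exactly, and almost as fast as the convex hull of points?

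**Our results.** The answer is positive for inputs of bounded precision. We use a real RAM with square roots and random bits.

**Theorem 1.** *Let $\mathcal O$ be a set of convex polygons, segments, points, rays and lines, specified by $n$ points whose coordinates are fractions with numerators and denominators at most $U$ in absolute value. A minimum-perimeter intersecting polygon for $\mathcal O$ can be computed exactly in $n\log^{O(1)}(nU)$ expected time.*

The objects may overlap, and no general position is assumed.

**Corollary 2.** *A shortest tour of $n$ lines or rays in the plane, given with $O(\log n)$-bit coordinates, can be computed exactly in $n\log^{O(1)}n$ expected time.*

Unlike the earlier exact bounds, ours depends on $\log U$. Like them, it counts arithmetic operations and not bit operations.

**Our techniques.** In Section 2 we replace the objects by a cyclic sequence of wedges that must be visited in order. This extends the ordering of half-planes by their normals used in [2]. Visiting convex sets in order is a convex program [19], which we solve to inverse-polynomial accuracy with the algorithm of Dong, Lee and Ye [9]. This accuracy does not determine the combinatorial structure of the optimum, since one vertex can depend on a composition of $\Omega(n)$ reflections.

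The hard decisions that remain are all of one kind. An edge runs almost parallel to a line that it must reach, and it may either cross the line or bounce off it. There can be $\Omega(n)$ such decisions, and they depend on each other. Section 3 isolates them in a *hinged corridor* and settles all of them with a linear number of ray-shooting queries. A randomized search then removes the need for a known starting point.

Section 4 builds the corridor by unfolding the approximate solution, using the classical reflection principle [7, 8].

## 2 Locating an optimal solution to high precision

We first clip lines and rays to segments. A square around the input points is intersecting, so $\mathrm{opt}\le 8U$. If some object is bounded, or two objects are not parallel, then every solution this short lies within distance $U^{O(1)}$ of the origin. Otherwise we can project a solution, along the common direction, into a slab around the square. So we may assume that all objects are bounded.

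**From objects to wedges.** Let $u(\theta)=(\cos\theta,\sin\theta)$. A compact convex set $C$ has support function $h_C(\theta)=\max_{x\in C}\langle x,u(\theta)\rangle$ and perimeter $\int h_C$, so a segment counts twice. The maximum norm $\|h_C-h_{C'}\|$ is the Hausdorff distance. By the separation theorem, $C$ is intersecting if and only if $h_C\ge g$, where
$$g(\theta)=\max_{o\in\mathcal O}\ \min_{x\in o}\ \langle x,u(\theta)\rangle .$$

Let $\theta_1<\dots<\theta_N$ be the breakpoints of $g$ together with the multiples of $\pi/4$. Indices are cyclic. On the *sector* $[\theta_i,\theta_{i+1}]$ we have $g=\langle q_i,u\rangle$ for an input vertex $q_i$. Computing $g$ amounts to computing upper envelopes of segments, so $N=O(n\alpha(n))$ and $O(n\log n)$ time suffices [13].

Let $H_i=\{x:\langle x,u(\theta_i)\rangle\ge g(\theta_i)\}$, and let $\ell_i$ be its boundary line. The *wedge* $W_i=H_i\cap H_{i+1}$ has apex $q_i$. A linear program detects whether the $H_i$ have a common point, so we assume $\mathrm{opt}>0$.

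**Lemma 3.** *A compact convex set that meets all wedges is intersecting. The boundary of an intersecting set, traversed counterclockwise, visits $W_1,\dots,W_N$ in order.*

*Proof.* A point $x\in W_i$ satisfies $\langle x,u\rangle\ge g$ on sector $i$, which gives the first claim. For the second, take the boundary arc between extreme points in directions $\theta_i$ and $\theta_{i+1}$. It starts in $H_i$ and ends in $H_{i+1}$. If it misses $W_i$, it contains a point $x$ outside both half-planes. This point has an outer normal $\theta$ in the sector, and $h_C(\theta)=\langle x,u(\theta)\rangle<g(\theta)$, a contradiction. ∎

So $\mathrm{opt}$ is the minimum length of a closed tour $p_1,\dots,p_N$ with $p_i\in W_i$.

A *node* is a crossing of two non-parallel lines $\ell_i,\ell_j$. These lines have integer equations with coefficients $U^{O(1)}$. We can therefore fix $M=(nU)^{O(1)}$ and $\sigma=1/M$ with the following property.

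> **(S)** Two distinct nodes, two distinct parallel lines, and a node and a line not containing it, are at distance at least $\sigma$. Non-parallel lines make an angle of at least $\sigma$.

We also take $M\ge N+2$, and so large that all intersecting sets of perimeter at most $\mathrm{opt}+1$ lie within distance $M/2$ of the origin. We write $x\lesssim y$ for $x\le M^{O(1)}y$, with an absolute constant in the exponent.

**Tours as geodesics.** Given a sequence of closed convex sets $K_i$, take copies $\Pi_i$ of the plane and glue $\Pi_{i-1}$ to $\Pi_i$ along $K_i$. Shortest paths that visit the sets in order are the geodesics of the resulting space $X$. This space is CAT(0) by Reshetnyak's theorem. The construction was used for billiards by Burago, Ferleger and Kononenko [6]; see also [1, 3]. We need the following standard properties [5, Part II].

- Geodesics are unique, and locally shortest paths are geodesics.
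- The distance between two geodesics, and the distance to a convex set along a geodesic, are convex functions.
- A path of length at most $L+\mu$ between points at distance $L$ is within Hausdorff distance $\sqrt{\mu(L+\mu)}$ of their geodesic.
- An isometry that translates a geodesic line along itself has its minimum displacement on that line.

For a periodic sequence, $T$ denotes the shift by one period.

**The shape of the optimum.** Let $C^*$ be an optimal set that maximizes $\int h_C^2$ among optimal sets, and write $h^*=h_{C^*}$. A direction is *tight* if $h^*=g$ there. An edge is *short* if its length is less than $\sigma^2/20$.

**Lemma 4.** *The set $C^*$ is a polygon with at most $N$ vertices. Let $v$ be a vertex with normal cone $[c-r,c+r]$.*

1. *We have $2\sin r\cdot u(c)=\sum_k\lambda_k u(\varphi_k)$, with at most $N$ terms and $0<\lambda_k\le2$. Each $\varphi_k$ is tight and lies in the cone. Moreover, $\varphi_k$ lies in a sector with apex $v$, or equals some $\theta_j$ with $v\in\ell_j$.*
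2. *If $v$ is not a node, it is a* reflection*: $c=\theta_j$ and $\ell_j\cap C^*=\{v\}$ for some $j$.*
3. *A short edge $e$ joins two reflections, with directions $\alpha<\beta$. Their lines cross in a node $z$ within distance $2|e|/\sigma$ of both, and $h^*<\langle z,u\rangle$ on $(\alpha,\beta)$. No two short edges are adjacent.*

*Proof.* Lemma 3 gives points $p_i\in W_i$ in order on $\partial C^*$. They form an optimal tour, so $C^*$ is their convex hull. The optimality conditions give vectors $w_i$ with $|w_i|\le1$ and $\langle w_i,p_{i+1}-p_i\rangle=|p_{i+1}-p_i|$, such that $w_{i-1}-w_i=\lambda_iu(\varphi_i)$ is an inner normal of $W_i$ at $p_i$. Here $\lambda_i\ge0$ and $\varphi_i$ lies in sector $i$.

Choose extreme points $x_i$ of $C^*$ in the directions $\varphi_i$, in order. Summation by parts gives
$$\mathrm{opt}=\sum\lambda_i\langle p_i,u(\varphi_i)\rangle\le\sum\lambda_ih^*(\varphi_i)=\sum\langle w_i,x_{i+1}-x_i\rangle\le\mathrm{opt}.$$
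Thus $g(\varphi_i)=\langle p_i,u(\varphi_i)\rangle=h^*(\varphi_i)$ whenever $\lambda_i>0$. Summing $w_{i-1}-w_i$ over the indices with $p_i=v$ gives (1). If $v$ is not a node, all terms are normal to a single line, which gives (2).

By (S), some endpoint of a short edge is not a node. Its line misses the other endpoint but passes close to it, so that endpoint is not a node either. Again by (S), the two lines cross within the stated distance. They support $C^*$, so their crossing lies beyond the edge, which gives the inequality. Two adjacent short edges would give nodes on opposite sides of their common vertex, at distance less than $\sigma$. ∎

In particular $\mathrm{opt}\ge\sigma^2/20$.

**The location of the optimum.** A nearly optimal polygon can be far from $C^*$. We show that it has only one degree of freedom, and that $C^*$ is at one end of its range.

Let $\mu$ be a sufficiently small negative power of $M$. Let $\mathcal N$ be the family of intersecting sets of perimeter at most $\mathrm{opt}+\mu$. It is closed under convex Minkowski combinations. Fix a polygon $Q\in\mathcal N$ with at most $M$ edges. Let $e$ be its longest edge, and let $\varphi$ be the outer normal of $e$.

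**Lemma 5.** *For $C,C'\in\mathcal N$ we have $\|h_C-h_{C'}\|\lesssim\sqrt\mu+\zeta$, where $\zeta=|h_C(\varphi)-h_{C'}(\varphi)|$.*

*Proof.* Put $\lambda=|e|/(4M)$, so that $1/\lambda\lesssim1$. The sets $(1-\lambda)Q+\lambda C$ and $(1-\lambda)Q+\lambda C'$ have long edges with normal $\varphi$. These edges contain points $x,x'$ at distance at most $\zeta$.

Form $X$ from the periodic sequence of wedges, and lift both boundaries to $X$. If $\varphi$ lies in sector $i$, then $x,x'$ lift to $\Pi_{i-1}\cup\Pi_i$. Suppose they lift to different planes. The point that precedes its visit to $W_i$ lies in $H_i$, and the other lies in $H_{i+1}$. Both are then within $O(\zeta)$ of $W_i$. So in every case their distance in $X$ is $O(\zeta)$.

Each lifted boundary is at most $\mu$ longer than the geodesic between its ends, and hence within distance $\lesssim\sqrt\mu$ of it. By convexity the two geodesics are within $O(\zeta)$ of each other. Therefore $\lambda\|h_C-h_{C'}\|\lesssim\sqrt\mu+\zeta$. ∎

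**Lemma 6.** *There is a sign $s=\pm1$ such that $s\,(h_C(\varphi)-h^*(\varphi))\ge-\mu^{1/4}$ for all $C\in\mathcal N$.*

*Proof.* Otherwise, interpolating with $C^*$ gives sets $C^\pm\in\mathcal N$ whose support functions satisfy $h^\pm(\varphi)=h^*(\varphi)\pm\mu^{1/4}$. By Lemma 5, $\|h^++h^--2h^*\|\le\delta$ with $\delta\lesssim\sqrt\mu$. Let $\Delta=h^+-h^*$. Since $h^\pm\ge g$, we have $0\le\Delta\le\delta$ in all tight directions.

Consider a vertex $v$ with cone $[c-r,c+r]$, and let $x^\pm$ be extreme points of $C^\pm$ in direction $c$. The function $L=\langle x^++x^--2v,u\rangle$ is at most $\delta$ on the cone and at least $-\delta$ at $c$. From $L(c+t)+L(c-t)=2L(c)\cos t$ we get $L\ge-3\delta$ on the cone. Hence $h^+$ is within $4\delta$ of $\langle x^+,u\rangle$ there.

In Lemma 4(1) we have $\sum\lambda_k\le\min(2N,2\tan r)=O(N\sin r)$. Taking the inner product with $x^+-v$ gives $|\langle x^+-v,u(c)\rangle|=O(N\delta)$. So for some number $b_v$,
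$$\Delta(c+t)=b_v\,\frac{\sin t}{\sin r}+O(N\delta)\qquad(|t|\le r).$$
Adjacent vertices satisfy $b_v+b_{v'}=O(N\delta)$. As $\Delta(\varphi)=\mu^{1/4}$, all $|b_v|$ are at least $\mu^{1/4}/2$, and their signs alternate. A tight direction $c+t$ therefore has $|\sin t|/\sin r\lesssim\mu^{1/4}$.

Suppose a cone contains two tight directions. Both are interior to the cone, and by (S) one is interior to a sector. Then $v$ is the apex of this sector, and the whole intersection of sector and cone is tight. That intersection contains an end of the cone or has length at least $\sigma$, a contradiction. By Lemma 4(1), the only tight direction in each cone is its bisector, and $h^*-g$ grows linearly on both sides of it.

Define $\bar\Delta(c+t)=\operatorname{sign}(b_v)\sin t/\sin r$ on each cone. This function is continuous and has integral zero. For small $\kappa>0$, both $h^*+\kappa\bar\Delta$ and $h^*-\kappa\bar\Delta$ are support functions of optimal polygons. This contradicts the maximality of $\int(h^*)^2$. ∎

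We use the following result of Dong, Lee and Ye [9, Theorem 1.3]. Consider minimizing $\langle c,x\rangle$ subject to $Ax=b$ and $x\in K=\prod_{i=1}^kK_i$, under these assumptions:

- $A$ has full row rank, and each $K_i$ is convex, of constant dimension, with a constant-time membership test.
- We are given a constant-width tree decomposition of the graph in which two rows of $A$ are adjacent if they share a block.
- $K$ has diameter at most $R$ and contains the unit ball around a given feasible point.

Then a feasible point with additive error $\delta\|c\|_2R$ can be found in $k\log^{O(1)}(kR/\delta)$ expected time.

**Lemma 7.** *Let $\eta$ be a fixed, sufficiently small negative power of $M$. In $n\log^{O(1)}(nU)$ expected time we can compute two convex polygons with $O(N)$ and at most $M$ vertices, one of which is within Hausdorff distance $\eta$ of $C^*$.*

*Proof.* Put $\mu=\eta^5$. We minimize $\sum t_i$ subject to $d_i=p_{i+1}-p_i$, over the blocks $\{p_i\in W_i,\ |p_i|\le M\}$ and $\{|d_i|\le t_i\le3M\}$. The equations are arranged along a cycle, and interior points are immediate. Solving to additive error $\mu$ and taking the convex hull gives $Q$, and hence $\varphi$.

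Let $\kappa=\mu/(3M)$. For both signs $s$, we minimize $\mathrm{per}(C)+s\kappa h_C(\varphi)$ to additive error $\kappa\mu^{1/4}$.

- For $s=1$, add a variable $y_i\in[\langle p_i,u(\varphi)\rangle,2M]$ to the block of each $p_i$. Require $y_1=\dots=y_N$, and charge $\kappa y_1$.
- For $s=-1$, split the sector containing $\varphi$ at $\varphi$. Insert a free tour point $x$ between the two new wedges, and charge $-\kappa\langle x,u(\varphi)\rangle$.

Both formulations are correct by Lemma 3. The result $C$ lies in $\mathcal N$ and satisfies $s(h_C(\varphi)-h^*(\varphi))\le\mu^{1/4}$. For the sign of Lemma 6, Lemma 5 gives $\|h_C-h^*\|\lesssim\eta^{5/4}$. ∎

## 3 An exact algorithm for hinged corridors

This section makes no assumption about precision. A *hinged corridor* consists of the following.

- A polyline $s_0,\dots,s_m$, the *spine*. Its edges have length at least $1$, and its absolute turning angles sum to at most $10^{-3}$.
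- For each $i$, a *gate* $G_i$. This is a segment of length at most $10^{-3}$, possibly a point, that contains $s_i$ and lies on the angle bisector at $s_i$.
- A set of spine edges called *hinges*. One closed half-plane bounded by the line of each hinge is *marked*.

A *route* $\tau$ visits points $\tau_i\in G_i$ in order. For each hinge $s_is_{i+1}$ it must meet the marked half-plane between $\tau_i$ and $\tau_{i+1}$.

A shortest route is straight between consecutive gates, with one exception. If $\tau_i$ and $\tau_{i+1}$ are both strictly on the unmarked side of a hinge, the route *reflects* at a point of that hinge. All its legs are within angle $10^{-2}$ of all spine edges.

A *closed corridor* is a two-way infinite corridor that is invariant under a plane isometry $T$ with $Ts_i=s_{i+m}$. The turning bound applies to one period, and no edge may be longer than $0.6$ periods. A *closed route* runs from a gate point $p$ to $Tp$. We need two subroutines.

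- *Subroutine I:* Given $p\in G_0$ and $q\in G_m$, compute the shortest route from $p$ to $q$.
- *Subroutine II:* Given a closed corridor and an interval $I\subseteq G_0$, compute a shortest closed route that crosses $I$, or report that no shortest closed route crosses $I$.

**Theorem 8.** *Subroutine I can be implemented in $O(m\log^3m)$ time, and Subroutine II in $O(m\log^5m)$ expected time.*

### 3.1 Subroutine I

Replace the end gates by $\{p\}$ and $\{q\}$, and let $\tau$ be the shortest route. Consider a hinge $AB$, drawn horizontally with its marked side up. Let $f$ be the height above its line, and let $f_A,f_B$ be the heights of $\tau$ at its two gates. We can *resolve* the hinge in two situations.

- If we know that $f_A\ge0$, or that $f_B\ge0$, we trim that gate to $f\ge0$ and remove the mark.
- If we know that $f_A,f_B\le0$, we trim both gates to $f\le0$ and remove the mark. We then reflect everything from the gate at $B$ onward in the line $AB$.

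Both operations preserve the shortest route, up to the reflection. Once no hinge remains, the funnel algorithm [16] finds the route in linear time.

We call the hinge *armed* if $f_A\le\max(0,f_B)$. To resolve an armed hinge it is enough to know that $f_B\ge0$ or that $f_B\le0$.

The *effective* gate at $s_k$ is the marked part of $G_k$ if $s_ks_{k+1}$ is a hinge, and all of $G_k$ otherwise.

**Lemma 9.** *Let $\rho$ be the line of an armed hinge $s_{i-1}s_i$. If $\rho$ meets the effective gates $i,\dots,j-1$, then $|f|$ is non-decreasing along $\tau$ from $\tau_i$ to $\tau_j$.*

*Proof.* If $f_B>0$, the leg arriving at $\tau_i$ does not descend. If $f_B<0$, it descends. So it suffices to show that $\tau$ never turns towards $\rho$ at a point off $\rho$. Let $v$ be the first point before $\tau_j$ where it does. Say that $v$ is above $\rho$ and the turn is downward; the other case is symmetric. Then $f\ge0$ from $\tau_i$ to $v$.

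Cut the corner at $v$ by a tiny chord. This does not lose a gate: $\rho$ meets the gate, so $v$ is not its lowest point. It can lose a hinge only if $v$ lies on the hinge and is the only marked point of $\tau$ between its gates.

If that hinge is marked downward, then $v$ is one of its endpoints, and the chord crosses the gate on the marked side. If it is marked upward, then $\rho$ crosses its first gate on the marked side, and hence so does $\tau$. This crossing must be $v$. Then $v$ is the first endpoint of the hinge, which is not above $\rho$, a contradiction.

So the chord gives a shorter route, which is impossible. ∎

**Lemma 10.** *Given an armed hinge $e$ and the first effective gate after $e$ that its line misses, we can in constant time resolve $e$ or certify that a later hinge is armed.*

*Proof.* Let $\rho$ be the line and $j$ the index of that gate. If no gate is missed, take $j=m$. By Lemma 9, knowing the side of $\rho$ on which $\tau_j$ lies resolves $e$. We know this side if $\rho$ misses $G_j$ or if $j=m$.

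Otherwise $e'=s_js_{j+1}$ is a hinge. Draw $e'$ horizontally with its marked side up, so that $\rho$ crosses $G_j$ strictly below $s_j$.

*Case 1: $\rho$ does not ascend.* Suppose $\tau_j$ is on or below $\rho$. By Lemma 9 the arriving leg does not ascend. The route cannot turn upward at $\tau_j$, because $\tau_j$ is strictly below $s_j$ and the corner could be cut. But then $\tau$ does not reach the marked side of $e'$. So $\tau_j$ is above $\rho$, which resolves $e$.

*Case 2: $\rho$ ascends.* Suppose $e'$ is not armed. Then $\tau_j$ is strictly above $s_j$, and the next leg descends. By Lemma 9 the arriving leg ascends. This corner could be cut as well. So $e'$ is armed. ∎

To get started, take the first hinge $AB$ and follow its line backward to the first gate that it misses. If $f_A<0$, or if the hinge is not armed, then $\tau$ traversed backward moves away from this line at $A$. There are no earlier hinges, so by the argument of Lemma 9 it keeps doing so. Hence $f_A<0$ implies that the missed gate is below the line, and an unarmed hinge implies that it is above. If the missed gate is below the line, the hinge is therefore armed. In all other cases $f_A\ge0$, and we resolve it.

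**The algorithm.** We keep a stack of armed hinges. If it is empty, we shoot backward from the first hinge. Otherwise we apply Lemma 10 to the top hinge, and either pop it or push a later one. Resolving one hinge does not change the heights $f_A,f_B$ of another, so the stacked hinges stay armed. There are $O(m)$ shots in total.

For the shots we use a balanced tree over the gates, in the manner of Overmars and van Leeuwen [18]. Each tree node has its own coordinate frame. It stores the two convex hull chains that face each other across the corridor, one for the left and one for the right endpoints of its effective gates. A line along the corridor meets all these gates exactly when it separates the two chains. A shot therefore takes $O(\log^2m)$ time.

The chains are persistent search trees with isometries stored as tags. The gates of two siblings are separated by a line, so their chains can be joined along a common tangent in $O(\log^2m)$ time. Resolving a hinge changes two gates and one transition between frames, and we rebuild the $O(\log m)$ affected tree nodes. The total time is $O(m\log^3m)$.

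### 3.2 Subroutine II

Form $X$ from the periodic sequence of gates and marked half-planes. For a gate point $p$, let $\tau^p$ be the shortest route from $p$ to $Tp$. Its length is a convex function of $p\in G_0$.

To *probe* $p\in G_0$, we compute $\tau^p$ and re-optimize its point on $G_0$, with the neighboring gate points fixed. If $p$ does not move, the periodic route is a geodesic line, so it is optimal and we stop. Otherwise the direction of the move tells us on which side of $p$ all optimal routes cross.

We first probe the endpoints of $I$, which detects the case that no optimal route crosses $I$. Otherwise fix an optimal route $\gamma$ with $\gamma_0\in I$. Every further probe shrinks $I$, and we skip probes outside $I$.

Let $D$ be the distance in $X$ to the geodesic line $\gamma$. Gates are nearly perpendicular to $\gamma$, and $D$ is convex. So for $q\in G_i$,
$$0.99\,|q-\gamma_i|\le D(q)\le|q-\gamma_i|,\qquad D\le D(q)\ \text{ along }\tau^q.\tag{1}$$
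Let $R(q)$ be the point where $\tau^q$, extended periodically, crosses $G_0$. Then $D(R(q))\le D(q)$.

The *special points* are the points $s_i$ and the gate endpoints of one period. To *close* $\tau^p$, we unfold the corridor at the hinges where $\tau^p$ reflects. This turns $T$ into another isometry $T'$. If $T'$ is a glide reflection, we probe the point where its axis meets $G_0$.

**Lemma 11.** *If $D(p)<D(v)$ for every special point $v$, then $\tau^p$ is optimal or closing it finds $\gamma_0$.*

*Proof.* By (1) and the convexity of $D$ along gates, $\tau^p$ and $\gamma$ pass strictly on the same side of every special point. So they reflect at the same hinges and have no other bends, apart from a possible one of $\tau^p$ at $p$. After unfolding, $\gamma$ is a line invariant under $T'$, and $\tau^p$ is the segment from $p$ to $T'p$. If $T'$ is a translation, the two routes have equal length. Otherwise $\gamma$ is the axis of the glide reflection $T'$. ∎

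**Lemma 12.** *Let $p$ be an endpoint of $I$, and let $d=|p-\gamma_0|$. With $O(\log m)$ calls to Subroutine I we find an optimal route or move an endpoint of $I$ to within $d/3$ of $\gamma_0$.*

*Proof.* The difficulty is that we do not know $d$. Let $\tau=\tau^p$. Choose a gate $G_k$ between $0.2$ and $0.8$ of the way along the period, and put $\beta=|R(\tau_k)-p|$. Then $\beta\le3d$. Also $\beta>0$, since otherwise $\tau$ would be locally shortest at $p$.

We have $D(\tau_k)\ge D(R(\tau_k))\ge D(p)-\beta$. Along $\tau$, the function $D$ is convex and equals $D(p)$ at both ends. It follows that
$$D\ge D(p)-6\beta\quad\text{along }\tau.\tag{2}$$

The *scales* are $\beta$ and the distances $|v-\tau_i|$ for all special points $v\in G_i$. We binary search with probes among the points at distance $2^jt$ from $p$, for all scales $t$ and all $|j|\le5$. If some scale lies in $[d/16,16d]$, then one of these points is within $d/3$ of $\gamma_0$, and we are done.

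The search also reveals the largest scale $t$ with $16t<d$, if there is one. Let $p'$ be the point at distance $10t$ from $p$ towards $\gamma_0$. We close $\tau^{p'}$.

Suppose no scale lies in $[d/16,16d]$. Then $t\ge\beta>0$, and convexity together with (1) gives $D(p')\le D(p)-9.9t$. A special point of scale at most $t$ has $D(v)\ge D(p)-7t$ by (2). Every other special point has scale above $16d$, so $D(v)>D(p)$. Thus Lemma 11 applies to $p'$. The search has already shown that $p'$ is not optimal, so closing finds $\gamma_0$. ∎

Lemma 12 alone gives no bound in terms of $m$. We therefore combine it with random sampling. A *round* consists of three steps.

1. For both endpoints $p$ of $I$, close $\tau^p$.
2. For both endpoints $p$, sort the special points by their distance to $\tau^p$ along their gates. For each $j\le\lceil\log_2 3m\rceil$, choose a random $v$ among the first $2^j$ of them and probe $R(v)$.
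3. Apply Lemma 12 to both endpoints, and then do so once more.

*Proof of Theorem 8.* It remains to bound the number of rounds. Let $d$ be the distance from $\gamma_0$ to the nearer endpoint $p$ of $I$. The *clearance* of a special point $v\in G_i$ is $|v-\gamma_i|$. Let $\Phi$ count the special points of clearance at most $4d$. If $\Phi=0$, Step 1 succeeds by Lemma 11.

Step 3 divides $d$ by at least $9$. So $\Phi$ is halved if at most $\Phi/2$ points have clearance at most $d$.

Otherwise, the $\lceil\Phi/2\rceil$ points of smallest clearance are all within $2.1d$ of $\tau^p$ by (1), and at most $\Phi$ special points are that close. For a suitable $j$, Step 2 picks one of these $\lceil\Phi/2\rceil$ points with probability at least $1/4$. If its clearance is zero, then $R(v)=\gamma_0$ and we stop. If not, then after Step 3 the value $4d$ is below its clearance, so $\Phi$ is halved.

The expected number of rounds is therefore $O(\log m)$. Each makes $O(\log m)$ calls to Subroutine I. ∎

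## 4 An exact algorithm for convex polygons

Let $\varepsilon=M^{-K}$, where the constant $K$ is much larger than all exponents hidden in $\lesssim$. Let $\eta=\varepsilon^{12}$, and let $\tilde C$ be a polygon from Lemma 7 that is within distance $\eta$ of $C^*$. Boundaries and supporting lines are directed counterclockwise, and "ahead" refers to this direction.

### 4.1 Finding the mirrors

For any convex polygon and test function $\psi$ we have $\sum_e|e|\,\psi(\text{normal of }e)=\int h\,(\psi+\psi'')$. Take $\psi$ to be a trapezoid with slopes $\pm1/\varepsilon$. This shows that the length of the edges of $C^*$ with normals in an interval is at most $O(\eta/\varepsilon)$ more than the corresponding length for $\tilde C$ in the interval widened by $\varepsilon$. The same holds with the roles exchanged.

Call an edge of $\tilde C$ *long* if its length is at least $\varepsilon^2$. A *corner* is a pair of consecutive normals $\tilde a<\tilde b$ of long edges with $\tilde b-\tilde a>1000\varepsilon$. Let $a$ be the last edge normal of $C^*$ that is at most $\tilde a+\varepsilon$, and let $b$ be the first that is at least $\tilde b-\varepsilon$.

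By the comparison above, $|a-\tilde a|\le\varepsilon$ and $|b-\tilde b|\le\varepsilon$, and edges of $C^*$ with normals in $(a,b)$ have length $\lesssim\varepsilon^2$. By Lemma 4, the part of $\partial C^*$ between $a$ and $b$ is one of three things: a single reflection, a node $z$, or one short edge next to a node $z$.

Put $c=(a+b)/2$ and $\tilde c=(\tilde a+\tilde b)/2$. The extreme point $\tilde x$ of $\tilde C$ in direction $\tilde c$ is at distance $\lesssim\varepsilon$ from this part. Let $\Theta$ be the set of $\theta_j\in(\tilde a,\tilde b)$ whose line passes within $\sqrt\varepsilon$ of $\tilde x$. When $z$ exists, these are the lines through $z$. We choose *mirrors* by the first rule that applies.

1. If some $\theta_j\in\Theta$ is within $20\varepsilon$ of $\tilde c$, then $\ell_j$ is a mirror.
2. Let $\alpha<\tilde c<\beta$ be the neighbors of $\tilde c$ in $\Theta$. Suppose both exist, $|\tilde b-\tilde a-2(\beta-\alpha)|\le2\varepsilon$, and $[\alpha,\beta]$ is not a sector with apex $z$. Then both of their lines are mirrors.
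3. Otherwise $z$ is a *pin*, and the line through $z$ with normal $\tilde c$ is an *artificial* mirror.

Mirrors from the first two rules are *real*. A single reflection always triggers Rule 1. So if Rule 1 fails, $z$ exists. By Lemma 4, we can then compute it from two non-parallel lines within $\sqrt\varepsilon$ of $\tilde x$ whose sectors meet $[\tilde a-\varepsilon,\tilde b+\varepsilon]$.

**Lemma 13.** *Every mirror touches $C^*$ in a single vertex, and its direction lies at least $10\varepsilon$ inside the normal cone. Unfolding at the one or two mirrors of a vertex leaves a turn of $O(\varepsilon)$. A pin lies in the wedge whose sector contains its direction.*

*Proof.* For a single reflection this is clear.

Suppose the part is the node $z$. The first two claims are clear for Rules 1 and 3. In Rule 2 we have $\alpha\ge\beta-(\tilde b-\tilde a)/2-\varepsilon>\tilde a+19\varepsilon$, and symmetrically for $\beta$. The remaining turn is at most $4\varepsilon$.

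For a pin, Lemma 4(1) gives directions $\varphi_k$ on both sides of $c$. Since Rule 1 failed, the sector containing $\tilde c$ either has apex $z$ or lies between these directions, and thus inside the cone. In both cases its wedge contains $z$.

Finally, suppose the part is a short edge, whose reflections have directions $\alpha<\beta$. Then
$$b-a=2(\beta-\alpha),\qquad\alpha-a=\beta-c,\qquad b-\beta=c-\alpha .$$
By Lemma 4(3), $\Theta$ misses $(\alpha,\beta)$, and $[\alpha,\beta]$ is not a sector with apex $z$.

If Rule 1 applies, it selects $\alpha$ or $\beta$ by (S). The other vertex then turns by at most $42\varepsilon$, and the selected one by more than $800\varepsilon$. If Rule 1 fails, the identities show that $\alpha,\beta\in\Theta$ and that Rule 2 selects them, with both half-angles above $19\varepsilon$. ∎

**Arcs and unfolding.** The touching points cut $\partial C^*$ into *arcs*, and we know these points to within $O(\eta/\varepsilon)$. For each arc we know an interval $J$ of length $\lesssim\varepsilon$ that contains its edge normals with a margin of $\varepsilon$.

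- Between two corners, take the range of the long normals in between, widened by $60\varepsilon$.
- Between the two mirrors of Rule 2, take the interval of radius $60\varepsilon$ around $2\alpha-\tilde a$. This arc may be a single point.

Reflecting successively in the mirrors unfolds $\partial C^*$ into a periodic curve $\gamma$. One period has length $\mathrm{opt}$ and total turning $\lesssim\varepsilon$. We know the reflections exactly. By applying them to the corresponding arcs of $\tilde C$, we know $\gamma$ to within $O(\eta/\varepsilon)$.

> **(T)** Within distance $\sigma^2/20$ of the touching point of a real mirror, all legs of $\gamma$ head across that mirror in the same sense, at an angle of at least $\varepsilon$.

For the two incident legs this follows from Lemma 13 and its proof. Any other leg in this range lies beyond a short edge. At the far end of that edge, either $\gamma$ is straight, or there is a reflection that is not a mirror. In the second case its line is nearly parallel to $\gamma$, so by (S) the mirror makes an angle of at least $\sigma/2$ with $\gamma$.

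### 4.2 Building the corridor

Fix an arc $\Gamma$ from $x$ to $y$. Its *inner* side is the side of $C^*$. A direction $\theta_j$ strictly between the directions of its two mirrors is *early*, *grazing* or *late*, according to whether it lies before, in or after $J$. By (S), at most one direction is grazing.

If $\theta_j$ is grazing, the *middle wedges* are $W_{j-1}$ and $W_j$. Otherwise there is one middle wedge $W_j$, whose sector follows the early directions and precedes the late ones.

Below, *near* means within distance $\varepsilon^{1/3}$, measured from our approximations. We define the *pegs* and the hinge of $\Gamma$.

- **(P1)** If the first mirror is real, consider its crossings with the lines of early directions, and with the preceding mirror if that is real. Those near $x$ are pegs. Proceed symmetrically at $y$.
- **(P2)** If no direction is grazing, the apex of the middle wedge is a peg if it is near $\Gamma$.
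- **(P3)** Suppose $\theta_j$ is grazing and $\ell_j$ passes within $\sqrt\varepsilon$ of our approximation of $x$. Let $x_0,y_0$ be the crossings of $\ell_j$ with the two mirrors. Along $\ell_j$, let $A$ be the later of $x_0,q_j$, and let $B$ be the earlier of $y_0,q_{j-1}$.
  - If $A$ does not precede $B$, both are pegs.
  - If $A$ precedes $B$ and neither is a peg of $\Gamma$, then $AB$ is a hinge with marked side $H_j$.

In (P3), all of $\Gamma$ is at distance $\lesssim\sqrt\varepsilon$ from $\ell_j$. So $x_0,y_0$ are nodes at distance $\lesssim\sqrt\varepsilon$ from $x,y$. Since $x\in H_{j-1}$ and $y\in H_{j+1}$, both $A$ and $B$ are near $\Gamma$. Moreover $A\in W_j$ and $B\in W_{j-1}$. If $A$ precedes $B$, the segment $AB$ lies in both wedges.

The *stations* are the unfolded pegs, hinge endpoints and pins. Two stations at distance less than $\sigma/4$ coincide: by (S) they come from the same node, and every mirror between them passes through that node. No station lies inside a hinge.

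The stations, in order, form the spine. If there are none, we take a point of the approximate $\gamma$. We bisect non-hinge edges that are longer than $0.6$ periods. Hinges are never that long, because a chord of $C^*$ has length at most $\mathrm{opt}/2$.

Each gate extends $\varepsilon^{1/4}$ to both sides of its station. At a peg we keep only the part on the outer side of the peg's arc, and at a pin only the station itself. The spine has edges of length at least $\sigma^2/100$ and turning $\lesssim\varepsilon^{1/3}$. After scaling, it is a closed corridor with $O(N)$ gates.

**Lemma 14.** *The curve $\gamma$ is a closed route.*

*Proof.* We first show that every peg $z$ of $\Gamma$ satisfies $\langle z,u(\theta)\rangle\le h^*(\theta)$ for all edge normals $\theta$ of $\Gamma$.

In (P1) this holds because $x$ is weakly ahead of $z$ on the mirror. In (P2) it is the inequality $g\le h^*$.

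In (P3), $C^*$ has a point of $H_j$ on the inner side of the first mirror. So the inequality holds for $x_0$ on sector $j$, and hence for $A$. Likewise it holds for $B$ on sector $j-1$. If $A$ does not precede $B$, then $\langle A,u\rangle\le\langle B,u\rangle$ on sector $j-1$, and the reverse holds on sector $j$. So both points satisfy the inequality on both sectors.

If $z$ is farther than $3\varepsilon^{1/3}$ from the ends of $\Gamma$, then its gate line crosses $\Gamma$, and $\gamma$ passes $z$ on the outer side. Otherwise $z$ is a pin or lies on the real mirror at that end, by (S). The same conclusion then follows from the end edge of $\Gamma$ and (T).

Now let $AB$ be a hinge, and suppose $\gamma$ crosses both of its gates on the unmarked side. As in Lemma 3, $\Gamma$ contains a point of $W_j$, and this point is on the inner side of the first mirror. It therefore lies in a wedge in $H_j$ with apex $A$ that makes an angle of at least $\sigma$ with the backward ray of $\ell_j$. As $\gamma$ is nearly parallel to $\ell_j$, the point comes after the gate at $A$.

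Symmetrically, $\Gamma$ has a point in $H_j$ before the gate at $B$. Since $\Gamma\cap H_j$ is connected, it has a point between the two gates. ∎

Call a closed route $\tau$ *close* if it can be matched to $\gamma$ so that:

- matched points are within distance $\varepsilon^8$;
- directions differ by $\lesssim\varepsilon^{1/4}$ along hinges, and by at most $\varepsilon/2$ elsewhere.

**Lemma 15.** *A close route folds back to a closed curve of the same length that meets every wedge.*

*Proof.* We first check that folding is possible. Suppose a hinge of $\Gamma$ comes within $2\varepsilon$ of the touching point of a real mirror. We claim that this is one of the two mirrors of $\Gamma$.

If not, it is separated from $\Gamma$ by an arc of length $\lesssim\sqrt\varepsilon$, say before $x$. The two mirrors of that arc cross in a node near $x$. This node equals $x_0$ and is a peg by (P1). Hence $A\ne x_0$, and the hinge is at least $\sigma/2$ away, a contradiction.

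A real mirror of $\Gamma$ makes an angle of at least $\sigma$ with the hinge. Together with (T), this shows that $\tau$ crosses each real mirror exactly once in the vicinity of its touching point $x$, at a point $x'$ with $|x'-x|\le\varepsilon^6$. At a pin, $x'=x$. We also obtain the following.

> **(∗)** Let $z$ be a station near $x$ on the first mirror of $\Gamma$. If $\tau$ passes $z$ weakly on the outer side, then $x'$ is weakly ahead of $z$. The symmetric statement holds at $y$.

The crossings occur in the right order. This is clear unless an arc is shorter than $\varepsilon$. In that case its two mirrors cross in a peg, and (∗) gives the order. So $\tau$ folds back to a closed curve. Let $\Gamma'$ be its part from $x'$ to $y'$.

For every early $\theta_j$ we have $x\in H_j$, and also $x'\in H_j$. Indeed, the crossing of $\ell_j$ with a real mirror is either far from $x$ or a peg, in which case (∗) applies. In addition, $x'$ lies in the half-plane of a real mirror, and a pin lies in the wedge given by Lemma 13. The same holds at $y'$. So only the middle wedges remain.

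Let $W$ be a middle wedge and $z\in W$ a station of $\Gamma$. If $\tau$ passes $z$ weakly on the outer side, then $\Gamma'$ meets $W$. Away from the ends of $\Gamma$, this holds because the outer half of the gate lies in $W$. Near $x$ it follows from (∗), because $x'=z$ or the part of the mirror ahead of $z$ lies in $W$. The end $y$ is symmetric.

This settles the cases in which (P2) or (P3) has a peg at the apex, at $A$ or at $B$. It also settles a hinge, because $\tau$ passes outside $A$, passes outside $B$, or meets the segment $AB$. Two cases remain.

*The direction $\theta_j$ is grazing, but (P3) does not apply.* Then $\Gamma$ lies in $H_j$ at distance at least $\sqrt\varepsilon/2$ from $\ell_j$. So $x'\in W_{j-1}$ and $y'\in W_j$.

*No direction is grazing, and $q_j$ is not near $\Gamma$.* Take a point $p\in\Gamma\cap W_j$. By (S), it is at distance at least $3\varepsilon$ from one of the two bounding lines, say $\ell_{j+1}$. If $p$ is within $2\varepsilon$ of $x$ along $\Gamma$, then $x'\in W_j$. Otherwise walk back from $p$ by $\varepsilon$. The edge normals of $\Gamma$ exceed $\theta_j+\varepsilon$, so we reach a point at depth at least $\varepsilon^2/2$ in $W_j$. The matched point of $\Gamma'$ lies in $W_j$. ∎

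**Lemma 16.** *The curve $\gamma$ is a shortest closed route.*

*Proof.* Suppose a shortest closed route $\tau$ is shorter than $\gamma$. Give the two curves corresponding vertices, including their gate points and their marked points. For small $t>0$, the closed route $(1-t)\gamma+t\tau$ is close and has length less than $\mathrm{opt}$. This contradicts Lemmas 15 and 3. ∎

### 4.3 The complete algorithm

*Proof of Theorem 1.* Compute the wedges and the two polygons of Lemma 7. For each polygon, build the corridor. Every direction $\theta_j$ is examined $O(1)$ times, so this takes $O(N\log N)$ time. Let $I$ be the part of $G_0$ within $\varepsilon^{10}$ of the approximate position of $\gamma_0$. Run Subroutine II, fold the result back, and take its convex hull.

For the polygon that approximates $C^*$, we have $\gamma_0\in I$. By Lemma 16, the subroutine returns a route $\tau$ of length $\mathrm{opt}$. By (1), $\tau$ stays within $O(\varepsilon^{10})$ of $\gamma$. Both routes are straight between consecutive gates outside hinges, so $\tau$ is close. By Lemmas 15 and 3, the convex hull is an intersecting polygon of perimeter $\mathrm{opt}$.

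For the other polygon, we abandon the run if the construction does not give a valid corridor or a later step fails. We test each output $C$ for $h_C\ge g$ and return the shorter feasible one. The running time follows from Lemma 7 and Theorem 8. ∎

Corollary 2 follows because a line or ray that meets a bounded polygon also meets its boundary.

## 5 Conclusion

For convex objects with $O(\log n)$-bit coordinates, a minimum-perimeter intersecting polygon can be computed exactly in near-linear expected time. Three questions remain open here.

- Can the dependence on $\log U$ be removed? It enters through the numerical stage and the choice of mirrors, but not through the corridor algorithm.
- Is there a deterministic near-linear algorithm?
- Do hinged corridors give exact near-linear algorithms for watchman routes in simple polygons, or for touring arbitrary sequences of overlapping convex polygons?
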